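# Hidden Modes and Stability in Generalized Modified Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of de Sitter solutions is studied for Lagrangians built from the curvature and its covariant derivatives, in any dimension $D\ge4$. The degenerate case is included, in which some modes are absent from the linearized equations and the Hartman–Grobman theorem cannot be used. Under a generic regularity condition, such hidden modes are proved to make de Sitter space nonlinearly unstable. Applications are given to $F(R,G,Q)$ models and to models with the linear spectrum of Einstein gravity.

**Keywords:** modified gravity, de Sitter stability, strong coupling

## 1. Introduction

Consider a model $F(R,G,Q)$, where $G$ is the Gauss–Bonnet invariant and $Q$ the square of the Riemann tensor. The stability condition for its de Sitter (dS) solution given in [1, 2] is

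$$
\frac{F_R+\frac23RF_Q}{R\,\mathcal D}>1,\qquad
\mathcal D=F_{RR}+\tfrac23F_Q+\tfrac23R(F_{RG}+F_{RQ})+\tfrac19R^2(F_{GG}+2F_{GQ}+F_{QQ}). \tag{1}
$$

It follows by linearizing the Friedmann equations. The linear spectrum has since been found for every function of the Riemann tensor [3].

Linearization decides stability when dS is a regular hyperbolic point of the dynamical system. In many models designed to have no ghost on dS, it is a singular point instead. Their extra modes are hidden on dS and reappear with any anisotropy. The closest earlier results are the following.

**i.** De Felice and Tanaka [4] found a ghost of $F(R,G)$ gravity on anisotropic backgrounds. It becomes infinitely heavy in the isotropic limit, and is absent when the Hessian of $F$ is degenerate.

**ii.** For cosmological Einsteinian cubic gravity, Pookkillath, De Felice and Starobinsky [5] found growing linear perturbations of a nearly isotropic background. Beltrán Jiménez and Jiménez-Cano [6] located dS on a singular surface of phase space. They argued, with numerical support, that it cannot attract physical solutions.

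**iii.** Pastor-Marcos [7] analysed the kinetic matrix of cosmological gravities near isotropy, and obtained the rates of the homogeneous modes for a cubic family.

The instabilities in these works come from linear or numerical analysis of particular models. To our knowledge, neither a nonlinear proof nor a general criterion is available.

Both are given here. We show that hidden modes make dS unstable, whether they grow or oscillate. A solution that stays near dS is forced towards a manifold of lower dimension faster than Liouville's theorem allows, so almost every solution must leave. For example, dS is unstable in $F(R,G)$ gravity whenever $F_{RR}F_{GG}\neq F_{RG}^2$ there and (1) holds, with $\mathcal D\ne0$.

## 2. Modified gravity as a dynamical system

### 2.1 The phase space

Let $L$ be a scalar built from the metric, the Riemann tensor and finitely many of its covariant derivatives. We assume that $L$ is smooth near a vacuum dS solution with Hubble rate $H_0>0$. On a spatial torus, consider

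$$
ds^2=-dt^2+\sum_{i=1}^{D-1}e^{2q_i(t)}dx_i^2,\qquad h_i=\dot q_i .
$$

A *sector* is obtained by dividing the axes into $n$ groups, with equal $q_i$ inside each group. With the lapse restored, these are the metrics invariant under a compact group. The reduced action therefore yields solutions of all the field equations [8].

The curvature operator is diagonal, with eigenvalues

$$
K_{0i}=\dot h_i+h_i^2,\qquad K_{ij}=h_ih_j . \tag{2}
$$

Let $H$ be the mean of the $h_i$, and put $\theta=(D-1)H$, $\theta_0=(D-1)H_0$ and $v=\exp\int_0^t\theta$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the components of the shear $h_i-H$ in an orthogonal basis of vectors of equal length. Write

$$
\eta=(H,\sigma),\qquad u=(H-H_0,\sigma),\qquad |u|_k=\max_{j\le k}|u^{(j)}(t)| .
$$

For small $u$ and $k\ge1$, $|u|_k$ is comparable to the size of $K_{ab}-H_0^2$ and its first $k-1$ time derivatives.

The reduced action is $\int v\ell\,dt$, where total derivatives may be discarded. Suppose that $\ell$ contains derivatives of $H$ up to order $r_0\ge0$, and of the shear up to order $r_1\ge0$. Put $r_\alpha=r_1$ for $\alpha\ge1$, and $r=\max r_\alpha$. The Ostrogradsky momenta per unit volume are

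$$
p_\alpha^{j}=\frac{\partial\ell}{\partial\eta_\alpha^{(j)}}-(\partial_t+\theta)p_\alpha^{j+1}\quad(0\le j\le r_\alpha),\qquad p_\alpha^{r_\alpha+1}=0,\qquad \pi_\alpha=p^0_\alpha .
$$

The field equations are

$$
\mathcal E\equiv\sum_{\alpha,j}p_\alpha^j\eta_\alpha^{(j)}-\ell=0,\qquad(\partial_t+\theta)\pi_\alpha=0\quad(\alpha\ge1), \tag{3}
$$

together with $(\partial_t+\theta)\pi_0=(D-1)\ell$. This last equation follows from (3), by the identity

$$
(\partial_t+\theta)\mathcal E=H\big[(\partial_t+\theta)\pi_0-(D-1)\ell\big]+\sum_{\alpha\ge1}\sigma_\alpha(\partial_t+\theta)\pi_\alpha .
$$

Let $z$ consist of the $\eta_\alpha^{(j)}$ with $j<r_\alpha$ and all the momenta. Let $y$ be the same list with each $p_\alpha^{r_\alpha}$ replaced by $\eta_\alpha^{(r_\alpha)}$. Then $z$ and $\mathcal E$ are smooth functions of $y$, and

$$
\det\frac{\partial z}{\partial y}=\Delta(y)\equiv\det\frac{\partial^2\ell}{\partial\eta_\alpha^{(r_\alpha)}\partial\eta_\beta^{(r_\beta)}} .
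$$

By the definition of the momenta, $y=Y(u,\dots,u^{(2r)})$ with $Y$ smooth. The dS point is $y_0=Y(0)$. Hamilton's equations give $\dot z$ as a smooth function of $y$, so

$$
\Delta(y)\,\dot y=Z(y),\qquad \mathcal E(y)=0, \tag{4}
$$

with $Z$ smooth. Where $\Delta\ne0$, this system is equivalent to (3).

### 2.2 Linearization and slow solutions

The linearized equations commute with permutations of the axes. Hence there are polynomials $A$ and $B$ such that

$$
\mathcal E=A(\partial_t)u_0+\dots,\qquad \pi_\alpha=B(\partial_t)\sigma_\alpha+\dots\quad(\alpha\ge1),
$$

up to terms of second order in $u$ and its derivatives.

The highest derivative of $\eta_\beta$ in $\pi_\alpha$ has order $r_\alpha+r_\beta$. Its coefficient is, up to sign, the corresponding entry of the Hessian that defines $\Delta$. It follows that $\deg A\le2r_0$ and $\deg B\le2r_1$, and that this Hessian is diagonal at $y_0$. Its entries are nonzero multiples of the coefficients of $s^{2r_0}$ in $A(s)$ and of $s^{2r_1}$ in $B(s)$. When $n=1$, all statements about $B$ are to be omitted.

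We call dS **hyperbolic** if $A$ and $B$ have no zeros on the imaginary axis. Then $d\mathcal E(y_0)\neq0$, so near $y_0$ the constraint defines a smooth manifold $\Gamma$ of dimension

$$
d=2r_0+(n-1)(2r_1+1).
$$

The linearized equations have a solution space of dimension

$$
d_0=\deg A+(n-1)(1+\deg B).
$$

Thus $\Delta(y_0)=0$ if and only if $d_0<d$. This is the case of **hidden modes**. We write $\Gamma^*=\Gamma\cap\{\Delta\ne0\}$, and $\varphi_t$ for the flow of (4) on $\Gamma^*$.

Put $P_0=A$ and $P_\alpha=(s+\theta_0)B$ for $\alpha\ge1$. Equations (3) become

$$
P_\alpha(\partial_t)u_\alpha=f_\alpha(u,\dots,u^{(m_0)}),\qquad m_0=2r+1, \tag{5}
$$

where $f$ vanishes to second order at the origin. Let $\xi\in\mathbb R^{d_0}$ collect the $u_\alpha^{(j)}$ with $j<\deg P_\alpha$. Division of $s^j$ by $P_\alpha(s)$ gives

$$
u^{(j)}=L_j\xi+f_{[j]}(u,\dots,u^{(j+m_0)}). \tag{6}
$$

Here $L_j$ is a constant matrix, and $f_{[j]}$ is a linear combination of $f$ and its first $j$ time derivatives.

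There is a unique formal solution of (5) of the form

$$
\dot\xi=V(\xi),\qquad u^{(j)}=S_j(\xi),\qquad S_{j+1}=V\cdot\nabla S_j ,
$$

where $V$ and $S_j$ are power series without constant term. Indeed, the only unknown series are those for $u_\alpha^{(\deg P_\alpha)}$. Since $f$ is of second order, (5) determines their terms of each degree from those of lower degree.

This is the familiar reduction of order [9]. We call $S$ the **slow solution**; its convergence is not needed. The sector is called **regular** if

$$
\Delta(Y(S(\xi)))\ \text{ is not the zero power series}. \tag{7}
$$

A single nonzero coefficient is enough, and (7) is automatic when $\Delta(y_0)\neq0$.

## 3. The de Sitter stability issue

We call dS **stable** in a sector if, for all $k$ and $\delta>0$, there are $m$ and $\varepsilon>0$ with the following property. Every smooth solution with $|u|_m<\varepsilon$ at $t=0$ satisfies $|u|_k<\delta$ for as long as it exists to the future.

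This definition allows any loss of derivatives, so its failure is a strong statement. Failure in one sector also implies instability in the theory without symmetry.

**Theorem 1.** *Let dS be hyperbolic, with $\Delta(y_0)=0$.*

*(a) There are $k$ and $\delta>0$ such that almost every solution starting in $\Gamma^*$ with $|u|_k\le\delta$ reaches $|u|_k>\delta$ in finite time, while still in $\Gamma^*$.*

*(b) If the sector is regular, then for all $m$ and $\varepsilon>0$ the points of $\Gamma^*$ with $|u|_m<\varepsilon$ form a nonempty open set. Hence dS is unstable.*

**Theorem 2.** *In a regular sector, a hyperbolic dS solution is stable if and only if $\Delta(y_0)\ne0$ and all zeros of $A$ and $B$ have negative real part.*

The proofs need three lemmas.

### 3.1 Solutions that remain near de Sitter space

Let $S_j^N$ denote the terms of $S_j$ of degree less than $N$.

**Lemma 1.** *For all $N\geq1$ and $J$ there are $k,\delta,C$ such that a solution satisfies*

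$$
|u^{(j)}-S^N_j(\xi)|\le C|\xi|^N\qquad(j\le J) \tag{8}
$$

*at every instant at which $|u|_k\le\delta$.*

*If dS is hyperbolic, $k$ is large, $\delta$ is small and $|u|_k\le\delta$ for all $t\ge0$, then $|\xi(t)|\le Ce^{-\gamma t}$. The rate $\gamma>0$ depends only on $A$, $B$ and $\theta_0$.*

*Proof.* First let $N=1$. We may assume $J\ge2m_0$. Write $f$ as a sum of products of two derivatives of $u$, each of order at most $m_0$, with smooth coefficients. After at most $J$ differentiations, one of these two factors has order at most $m_0+J/2\le J$. If $|u|_{J+m_0}\le\delta$, then (6) gives

$$
|u|_J\le C|\xi|+C\delta|u|_J .
$$

For small $\delta$ the last term is absorbed, which proves (8).

Now assume (8) for $N$, with $J+m_0$ in place of $J$. Since $f_{[j]}$ vanishes to second order, replacing its arguments by the $S_i^N(\xi)$ causes an error $O(|\xi|^{N+1})$. The slow solution satisfies (6) formally. Hence (8) holds for $N+1$.

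For $N=2$ we obtain $\dot\xi=M_0\xi+O(|\xi|^2)$, where the eigenvalues of $M_0$ are the zeros of the $P_\alpha$. Take $2\gamma$ smaller than the moduli of their real parts. For a bounded solution, variation of constants gives

$$
|\xi(t)|\le Ce^{-2\gamma t}+C\delta\int_0^\infty e^{-2\gamma|t-s|}|\xi(s)|\,ds .
$$

Multiply by $\min(e^{\gamma t},b)$ and take the supremum over $t$. For small $\delta$ the integral term is absorbed, uniformly in $b$. Then let $b\to\infty$. ∎

### 3.2 Phase volume

Let $\lambda_\Gamma$ be the smooth positive measure induced on $\Gamma$ by $dy$ and the Dirac delta of $\mathcal E$. Put $\mu=|\Delta|\lambda_\Gamma$. On $\Gamma^*$ these measures have the same null sets. Let $\kappa+1=\sum_\alpha(r_\alpha+1)$ be the number of momenta.

**Lemma 2.** *If $\varphi_t$ is defined on a Borel set $X\subset\Gamma^*$, then*

$$
\mu(\varphi_tX)=\int_Xv(t)^{-\kappa}\,d\mu .
$$

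*Proof.* The canonical momenta are $vp_\alpha^j$, so Liouville's measure is $v^{\kappa+1}dq\,dz$. The increment $q(t)-q(0)$ depends only on the reduced initial data. Hence the flow of $z$ has Jacobian $v^{-\kappa-1}$. The Hamiltonian $v\mathcal E$ is conserved, so restriction to $\mathcal E=0$ restores one factor of $v$. Finally, $dz=|\Delta|dy$. ∎

Solutions could also end on the singular set $\Delta=0$. We exclude this by a flux argument of the type used by Aizenman [10].

**Lemma 3.** *Let $\mathcal K\subset\Gamma$ be compact. Let $\chi$ be a smooth function with the same zeros as $\Delta$, such that $|\Delta|\le C|\chi|$ on $\mathcal K$. Consider the points of $\Gamma^*$ whose maximal forward solution in $\Gamma^*$ has finite lifetime, stays in $\mathcal K$, and has $|\dot\chi|\le C$. They form a null set.*

*Proof.* It suffices to treat the subset $X$ with lifetime at most $T$ and $|\chi|>\varepsilon_0$ initially. Each of these solutions leaves every compact subset of $\Gamma^*$, so $\chi\to0$ along it. For $\varepsilon<\varepsilon_0$, it therefore spends a time at least $\varepsilon/C$ in

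$$
\mathcal K_\varepsilon=\mathcal K\cap\{0<|\chi|\le\varepsilon\}.
$$

Fubini's theorem and Lemma 2 give

$$
\frac{\varepsilon}{C}\,\mu(X)\le C_T\,\mu(\mathcal K_\varepsilon)\le C_T'\,\varepsilon\,\lambda_\Gamma(\mathcal K_\varepsilon).
$$

The sets $\mathcal K_\varepsilon$ decrease to the empty set as $\varepsilon\to0$. Hence $\mu(X)=0$. ∎

### 3.3 Proof of the theorems

**Proof of Theorem 1(a).** Choose $N$ with $\gamma N>2\kappa\theta_0$. Then choose $k\ge2r+1$ and $\delta$ as in Lemma 1, with $J=2r$. Take $\delta$ so small that $0<\theta<2\theta_0$ when $|u|\le\delta$.

As long as $|u|_k\le\delta$, the point $y$ stays in a compact subset of $\Gamma$ and $\dot y$ is bounded. By Lemma 3 with $\chi=\Delta$, the solutions that obey this bound throughout a finite lifetime form a null set.

Let $X$ be the set of points whose solution exists and obeys the bound for all $t\ge0$. By Lemma 1, $\varphi_tX$ lies within a distance $\rho=Ce^{-\gamma Nt}$ of a fixed set: the image of a ball of $\mathbb R^{d_0}$ under the smooth map $Y\circ S^N$.

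Thus $\varphi_tX$ is covered by $O(\rho^{-d_0})$ balls of radius $O(\rho)$. Each ball has $\mu$-measure $O(\rho^d)$. Since $d>d_0$, Lemma 2 gives

$$
e^{-2\kappa\theta_0t}\mu(X)\le\mu(\varphi_tX)\le C\rho^{\,d-d_0}\le C'e^{-\gamma Nt}
$$

for large $t$. Letting $t\to\infty$, we find $\mu(X)=0$. ∎

**Proof of Theorem 1(b).** Repeated differentiation of (4) gives

$$
\Delta(y)^{2j}\,u^{(j)}=Z_j(y). \tag{9}
$$

The $Z_j$ are smooth: $Z_0=u$, and

$$
Z_{j+1}=\Delta\,Z\cdot\nabla Z_j-2j\,(Z\cdot\nabla\Delta)\,Z_j .
$$

Hence every $u^{(j)}$ is continuous on $\Gamma^*$, and the set in (b) is open.

The slow solution satisfies (4) formally, so it also satisfies (9). Let $b$ be the lowest degree in the series (7). Choose $e\in\mathbb R^{d_0}$ at which the term of that degree does not vanish, and fix $N>(2m+1)b$.

At $Y(S^N(\tau e))$ the constraint holds up to $O(\tau^N)$. Since $d\mathcal E\ne0$, there is a point $y_\tau\in\Gamma$ at distance $O(\tau^N)$ from it. For small $\tau>0$,

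$$
|\Delta(y_\tau)|\ge c\,\tau^b,\qquad Z_j(y_\tau)=O(\tau^{2jb+1})+O(\tau^N),
$$

where the second estimate follows from the formal identity (9).

Thus $y_\tau\in\Gamma^*$, and the exact solution through it has $|u|_m=O(\tau)$. The open set is therefore nonempty. For $m\geq k$ and $\varepsilon\le\delta$, part (a) shows that almost all its points escape. ∎

**Proof of Theorem 2.** If $\Delta(y_0)=0$, Theorem 1 applies. Otherwise (4) is a smooth system on $\Gamma$ near $y_0$. The eigenvalues of its stability matrix are the zeros of the $P_\alpha$. Every derivative of $u$ is a smooth function of $y$ that vanishes at $y_0$. Lyapunov's linearization theorem gives the claim. ∎

Condition (7) cannot be dropped. Take $L=R-2\Lambda+(E_{ab}E^{ab})^2$, where $E$ is the traceless Ricci tensor. Then $\Delta(y_0)=0$ and $\Delta\not\equiv0$. The traceless field equations express $E$ by terms cubic in $E$ and its derivatives. The absorption argument of Lemma 1 gives $E=0$ for every sufficiently small smooth solution. These are solutions of Einstein gravity, so dS is stable.

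## 4. Applications

In Theorem 1 the order $k$ depends on the model. For the main classes of interest it can be taken small.

### 4.1 Models with the Einstein spectrum

Let $\ell$ depend only on $\eta$ and $\dot\eta$, and let $A$ and $B$ be nonzero constants. This covers every function of the Riemann tensor whose linearized equations are those of Einstein gravity, with a finite effective Newton constant. Then $\xi=\sigma$, and the slow solution is

$$
H-H_0=O(|\sigma|^2),\qquad\dot\sigma=-\theta_0\sigma+O(|\sigma|^2). \tag{10}
$$

**Proposition 1.** *For these models Theorem 1 holds with $k=3$. The escape is thus visible in the curvature and its first two derivatives.*

*Proof.* Lemma 3 applies because $k=2r+1$ at most is needed. It remains to treat the solutions with $|u|_3\le\delta$ for all $t\ge0$.

The nonlinear parts of $\mathcal E$ and $\pi_\alpha$ are affine in $\ddot u$, with a coefficient that is $O(|u|_1)$. Also $\pi_\alpha=\pi_\alpha(0)/v$ for $\alpha\ge1$. These equations and their first derivatives give

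$$
|u|_1\le C/v+C\delta|u|_1+C|\ddot u|^2 .
$$

Let $w(t)$ be the supremum of $|u|_1$ over $[t,\infty)$. Landau's inequality on this half-line gives $|\ddot u|^2\le C\delta\,w(t)$ there. Hence $w\le C/v$ for small $\delta$, and $v$ is comparable to $e^{\theta_0t}$.

Using the constraint to control $\pi_0$, we obtain $|y-y_0|\le C/v$. Consequently $\Delta=O(1/v)$. At time $t$ these solutions occupy a set of measure $O(e^{-(d+1)\theta_0t})$. Since $d+1>\kappa$, Lemma 2 shows that they form a null set. ∎

We now verify (7) in four cases. In each of them dS is therefore unstable.

**a. Generic models in any dimension.** Take groups of $1$ and $D-2$ axes, with $r_0=r_1=1$. Permutation symmetry and (10) give, on the slow solution,

$$
\ell_{\dot H\dot H}=O(\sigma^2),\qquad \ell_{\dot H\dot\sigma}=\nu\sigma+O(\sigma^2),\qquad\ell_{\dot\sigma\dot\sigma}=O(\sigma),
$$

where $\nu=\ell_{\dot H\dot\sigma\sigma}-\theta_0\ell_{\dot H\dot\sigma\dot\sigma}$ at dS. Thus $\Delta=-\nu^2\sigma^2+O(\sigma^3)$.

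In this sector the Weyl tensor $W$ is proportional to $\dot\sigma+H_0\sigma$ at first order. Adding a multiple of $(R-R_0)W^2$ to $L$, where $R_0$ is the dS scalar curvature, therefore changes $\nu$. It changes none of $H_0$, $A$ and $B$. Hence the models with $\nu\ne0$ are open and dense in the class.

**b. Weyl corrections.** Let $D=4$ and $L=R-2\Lambda+I(W)$, with $\Lambda>0$ and $I$ a polynomial invariant containing only terms of degree at least three. In the sector

$$
h_1=H+2\sigma,\qquad h_2=h_3=H-\sigma, \tag{11}
$$

the Weyl tensor is a fixed tensor times $\omega=\dot\sigma+(H+2\sigma)\sigma$, and $W^2=12\omega^2$. Up to a total derivative,

$$
\ell=-6H^2+6\sigma^2-2\Lambda+I(\omega).
$$

Taking $r_0=0$ and $r_1=1$ gives $\Delta=-12I''(\omega)$. On the slow solution $\omega=-2H_0\sigma+O(\sigma^2)$. So (7) holds whenever $I(\omega)\not\equiv0$. This includes the two-loop counterterm $W^3$, with a coefficient of either sign.

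**c. Generalized quasi-topological gravity in four dimensions.** We use the graph notation of [7], in which $K_{ab}$ is an edge joining the vertices $a$ and $b$. Let $g_1,\dots,g_7$ be the sums of the distinct cubic monomials with the following shapes:

- $g_1$: a triple edge;
- $g_2$, $g_3$: a double edge with an adjacent or a disjoint edge, respectively;
- $g_4$, $g_5$, $g_6$: a triangle, a star and a path, respectively;
- $g_7$: two adjacent edges and a disjoint one.

For $D\le5$, direct contraction gives

$$
\begin{aligned}
I_1&=R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b=6g_4, &
I_2&=R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}=8g_1,\\
I_3&=R_{abcd}R^{abc}{}_eR^{de}=4g_1+2g_2, &
I_4&=RR_{abcd}R^{abcd}=8(g_1+g_2+g_3),\\
I_5&=R_{abcd}R^{ac}R^{bd}=2(g_1+g_2+3g_4+g_6), &
I_6&=R_a^bR_b^cR_c^a=2g_1+3g_2+6g_5,
\end{aligned}
$$

$$
\begin{aligned}
I_7&=RR_{ab}R^{ab}=4(g_1+2g_2+g_3+3g_4+3g_5+2g_6+g_7),\\
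I_8&=R^3=8(g_1+3g_2+3g_3)+48(g_4+g_5+g_6+g_7).
\end{aligned}
$$

A polynomial $L$ is generalized quasi-topological if $\varrho^2L$ is a total derivative on $-\psi\,dt^2+d\varrho^2/\psi+\varrho^2d\Omega^2$, for every function $\psi(\varrho)$ [11, 12]. Parity-odd terms vanish on the metrics considered here. By the classification in [11], the quadratic densities of this kind are multiples of $G$. The cubic ones are spanned by

$$
\begin{aligned}
\mathcal P&=12I_1+I_2-12I_5+8I_6=48g_5-24g_6,\\
\mathcal C&=I_3-\tfrac14I_4-2I_5+\tfrac12I_7=6(g_5-g_4),\\
\mathcal C'&=I_6-\tfrac34I_7+\tfrac18I_8=\tfrac12\mathcal C .
\end{aligned}
$$

The substitution $1-\psi\to H_0^2\varrho^2+\epsilon(1-\psi)$ sends each curvature eigenvalue $K$ to $H_0^2+\epsilon K$. Hence every homogeneous term in the expansion of $L$ in $\hat K_{ab}=K_{ab}-H_0^2$ is again generalized quasi-topological. The quadratic term is a multiple of $G$, and the cubic term is $\lambda\mathcal P+\lambda'\mathcal C$.

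Take the general sector, $n=3$. To first order in $\hat K$, the Hessian of $\ell$ in the $\dot h_i$ has zero diagonal. For distinct $i,j,l$ its other entries are

$$
(48\lambda+6\lambda')\hat K_{0l}-24\lambda(\hat K_{il}+\hat K_{jl})-6\lambda'\hat K_{ij}.
$$

Put $s_i=h_i-H$. By (2) and (10), $\hat K_{0l}=\hat K_{ij}=-H_0s_l$ to first order. The entry is therefore $-72\lambda H_0s_l$, and the leading term of $\Delta$ is a nonzero multiple of $\lambda^3s_1s_2s_3$. For cubic Lagrangians, this degeneration is the one studied in [6, 7].

Let $\mathcal L(K)$ be the value of $L$ at constant curvature $K$. There $\mathcal P=-96K^3$ and $\mathcal C=0$, so $\mathcal L'''(H_0^2)=-576\lambda$. We have proved:

**Corollary 1.** *In a four-dimensional polynomial generalized quasi-topological gravity of any order, every dS solution with finite effective Newton constant and $\mathcal L'''(H_0^2)\ne0$ is unstable.*

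This includes Einsteinian cubic gravity [13] and its cosmological version, for either sign of the coupling.

**d. Quasi-topological gravity in five dimensions.** Let $L=R-2\Lambda+\alpha G+\lambda\mathcal Z_5$ with $\lambda\ne0$. The density $\mathcal Z_5$, which has the Einstein spectrum [14], is

$$
\mathcal Z_5=I_1+\tfrac1{56}(21I_4-72I_3+120I_5+144I_6-132I_7+15I_8)=\tfrac{12}7(2g_4-g_6+2g_7).
$$

Take $h_1=h_2=a=H+\sigma$ and $h_3=h_4=b=H-\sigma$. Apart from terms without $\dot a$ and $\dot b$,

$$
\tfrac7{12}\mathcal Z_5=2(a-b)^2(\dot a-\dot b)^2+\zeta(a,b)\dot a+\zeta(b,a)\dot b,
$$

$$
\zeta(a,b)=4a^4-12a^3b+12a^2b^2+12ab^3-4b^4 .
$$

The coefficients of the linear terms have curl $\partial_b[\zeta(a,b)]-\partial_a[\zeta(b,a)]=4(a-b)^3$. Those of the Lovelock terms have zero curl. Removing $\dot H$ by a total derivative therefore leaves

$$
\ell=\tfrac{384}7\lambda\sigma^2\dot\sigma^2+\beta(H,\sigma)\dot\sigma+\ell_0(H,\sigma),\qquad\beta_H=O(\sigma^3).
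$$

With $r_0=0$ and $r_1=1$,

$$
\Delta=\tfrac{768}7\lambda\,\ell_{HH}\,\sigma^2+O(\sigma^6).
$$

At dS, $\ell_{HH}=A/H_0\ne0$. Thus (7) holds.

### 4.2 The models $F(R,G,Q)$

First let $F=F(R,G)$, and put $\Phi=F_R$ and $\Psi=F_G$. In the sector (11), with $e_3=h_1h_2h_3$,

$$
R=6\dot H+12H^2+6\sigma^2,\qquad G=24(H^2-\sigma^2)\dot H-48\sigma(H-\sigma)\dot\sigma+24He_3 .
$$

For $r_0=r_1=1$, and with $F''$ denoting the Hessian of $F$, the definitions of Section 2 give

$$
\Delta=288^2\sigma^2(H-\sigma)^2\det F'', \tag{12}
$$

$$
\pi_1=12\sigma\big[\Phi+4(H-\sigma)\dot\Psi\big], \tag{13}
$$

$$
\mathcal E=R\Phi+G\Psi-F-6\Phi(H^2-\sigma^2)-6H\dot\Phi-24e_3\dot\Psi . \tag{14}
$$

For general $F(R,G,Q)$, substitute $Q=2W^2+R^2/3-G$. The term in $W^2$ contributes $-48F_Q(\partial_t+H_0)(\partial_t+2H_0)\sigma$ to the linearized $\pi_1$. One finds

$$
\begin{aligned}
A(s)&=-12H_0\big[3\mathcal D\,s(s+3H_0)+F_R+\tfrac23RF_Q-R\mathcal D\big],\\
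B(s)&=12\big[F_R-4F_Q\,s(s+3H_0)\big].
\end{aligned}
$$

Condition (1) says precisely that the zeros of $A$ have negative real part.

**Corollary 2.** *Let $F$ be analytic. At dS, assume $F_R\neq0$, $\mathcal D\ne0$ and $F_R+\frac23RF_Q\ne R\mathcal D$. In the general Bianchi I sector:*

*(a) If $F_Q\neq0$ at dS, stability is equivalent to (1) together with $F_RF_Q<0$.*

*(b) If $F_Q$ vanishes at dS, but not identically on the surface $Q=R^2/3-G$, then dS is unstable.*

*(c) If $F=F(R,G)$, stability is equivalent to (1) together with $F_{RR}F_{GG}\equiv F_{RG}^2$ near dS.*

*Proof.* The assumptions make dS hyperbolic. Part (a) is the case $\Delta(y_0)\ne0$ of Theorem 2, and only restates the linear analysis.

In (b) and (c), $\xi=(H-H_0,\dot H,\sigma)$. By permutation symmetry, the slow solution is isotropic when $\sigma=0$. On isotropic metrics, the map $(H,\dot H)\mapsto(R,G)$ has Jacobian $-288H\dot H\not\equiv0$. A nonzero analytic function of $(R,G)$ therefore gives a nonzero series in $(H-H_0,\dot H)$.

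At isotropy the Hessian of $\ell$ is block diagonal. One block is $\ell_{\dot H\dot H}$, equal to $36\mathcal D$ at dS. The other is a nonzero multiple of $F_Q$ times the identity. This proves (7) in case (b). In case (c) with $\det F''\not\equiv0$, condition (7) follows from (12). Theorem 1 then gives instability in both cases.

It remains to consider $\det F''\equiv0$, the scalar–tensor case singled out in [4]. Since $\mathcal D\ne0$, the rank of $F''$ is exactly one. Thus $\Phi$, $\Psi$ and $U=R\Phi+G\Psi-F$ are functions of $\phi=\Phi+4H_0^2\Psi$, and

$$
U'=R\Phi'+G\Psi' .
$$

Differentiation gives $(U''-R\Phi''-G\Psi'')\,d\phi=\Phi'dR+\Psi'dG\ne0$. This relation therefore determines $\phi(R,G)$ locally, and the model is equivalent to $\Phi(\phi)R+\Psi(\phi)G-U(\phi)$.

Its reduced Lagrangian is $-2\Phi e_2-2\dot\Phi e_1-8\dot\Psi e_3-U$, where the $e_j$ are the elementary symmetric functions of the $h_i$. At dS, the Hessian in $(H,\dot\phi)$ has determinant $-36$, and the shear block is a nonzero multiple of $F_R$. So dS is a regular point of a smooth system, whose linearization is given by $A$ and $B$. Condition (1) decides its stability. ∎

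When $\det F''\ne0$ at dS, the instability appears in the curvature itself.

**Proposition 2.** *Let $F(R,G)$ be smooth, with $F_R\,\mathcal D\,\det F''\ne0$ at dS. In the sector (11) there is $\delta>0$ such that almost every solution starting near $y_0$ reaches $|u|_1>\delta$ in finite time.*

*Proof.* Here $(H,\sigma,\dot H,\dot\sigma,\pi_1)$ are coordinates on $\Gamma$, and $\kappa=3$. Take $|\pi_1(0)|\le\delta$, and suppose that $|u|_1\le\delta$ throughout the life of the solution. Lemma 3, with $\chi=\sigma$, disposes of finite lifetimes.

For an infinite lifetime we claim that $|\sigma|\le C/v$. Let $\mathcal J$ be the set of times at which $|\sigma|v>\delta/(6|\Phi_0|)$, where $\Phi_0$ is the dS value of $\Phi$.

On $\mathcal J$, the bracket in (13) has modulus at most $|\Phi_0|/2$. Hence $-\dot\Psi/\Phi_0$ lies between two positive constants independent of $\delta$. The constraint (14) then gives $\dot\Phi=-4H_0^2\dot\Psi+O(\delta)$.

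Consider

$$
\Xi=G-4H^2R+24H^4 .
$$

The expressions for $R$ and $G$ show that $|\Xi|\le C\delta|\sigma|$. On the other hand, $(\dot R,\dot G)=(F'')^{-1}(\dot\Phi,\dot\Psi)$, so on $\mathcal J$

$$
\dot\Xi=\frac{\mathcal D}{\det F''}\,\dot\Psi+O(\delta).
$$

Thus $\dot\Xi$ has a fixed sign on $\mathcal J$, and $|\dot\Xi|\ge c>0$ there.

Let $t$ belong to a component of $\mathcal J$ that begins at $t_1$. Since $|\dot\sigma|\le\delta$,

$$
c\,(t-t_1)\le C\delta\big(2|\sigma(t_1)|+\delta\,(t-t_1)\big).
$$

For small $\delta$ this gives $t-t_1\le C|\sigma(t_1)|$. Hence $|\sigma(t)|v(t)\le C|\sigma(t_1)|v(t_1)\le C'$, which proves the claim.

Both $\sigma$ and $\pi_1$ are now $O(1/v)$, and the density of $\mu$ is $O(\sigma^2)$ by (12). If $X$ is the set of these initial data, Lemma 2 gives

$$
e^{-9(H_0+\delta)t}\mu(X)\le\mu(\varphi_tX)\le Ce^{-12(H_0-\delta)t}.
$$

For $\delta<H_0/7$ it follows that $\mu(X)=0$. ∎

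## 5. Concluding remarks

The dynamical system approach has been extended to dS solutions at which the field equations are singular. In a regular sector, a hyperbolic dS solution is stable exactly when every mode is present in the linearized equations and is damped. Removing a ghost from the dS spectrum, while keeping it in the nonlinear theory, therefore makes dS unstable, even when the remaining spectrum is that of Einstein gravity.

The instability statements hold in the theory without symmetry, since the escaping metrics are exact solutions. The stability statements concern homogeneous perturbations only. Marginal linear modes, and models that fail (7) in every sector, are not covered by the general criterion.

Finally, the field equations have been treated as exact. An effective field theory with reduction of order retains only the slow solutions, and the theorems do not rule out that use of these models.

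## References

1. S. Zerbini, *Stability in generalized modified gravity*, arXiv preprint (September 2008).
2. G. Cognola, M. Gastaldi and S. Zerbini, *Int. J. Theor. Phys.* **47**, 898 (2008); G. Cognola and S. Zerbini, arXiv:0802.3967.
3. P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, *Phys. Rev. D* **95**, 044010 (2017).
4. A. De Felice and T. Tanaka, *Inevitable ghost and the degrees of freedom in f(R,G) gravity*, arXiv:1006.4399.
5. M. C. Pookkillath, A. De Felice and A. A. Starobinsky, *Anisotropic instability in a higher order gravity theory*, arXiv:2004.03912.
6. J. Beltrán Jiménez and A. Jiménez-Cano, *On the strong coupling of Einsteinian cubic gravity and its generalisations*, arXiv:2009.08197.
7. C. Pastor-Marcos, *Anisotropic ghosts in cosmological and quasitopological gravities*, arXiv:2612.35122.
8. R. S. Palais, *Commun. Math. Phys.* **69**, 19 (1979).
9. X. Jaén, J. Llosa and A. Molina, *Phys. Rev. D* **34**, 2302 (1986); J. Z. Simon, *Phys. Rev. D* **41**, 3720 (1990).
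10. M. Aizenman, *Duke Math. J.* **45**, 809 (1978).
11. R. A. Hennigar, D. Kubizňák and R. B. Mann, *Generalized quasi-topological gravity*, arXiv:1703.01631.
12. P. Bueno and P. A. Cano, *On black holes in higher-derivative gravities*, arXiv:1703.04625.
13. P. Bueno and P. A. Cano, *Einsteinian cubic gravity*, arXiv:1607.06463.
14. R. C. Myers and B. Robinson, *Black holes in quasi-topological gravity*, arXiv:1003.5357; J. Oliva and S. Ray, *Class. Quantum Grav.* **27**, 225002 (2010).
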